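\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Newt}{\operatorname{Newt}}
\newcommand{\ini}{\operatorname{in}}

\title{Cluster Poisson algebras and base change\\ for their quantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

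\begin{document}
\maketitle

\begin{abstract}
We study the Fock--Goncharov quantization of the cluster Poisson algebra of an arbitrary skew-symmetrizable seed, and prove that it commutes with every change of the coefficient ring. In particular its semiclassical limit is the whole cluster Poisson algebra, as conjectured by Shen, and the analogous statement holds at every root of unity and in every characteristic. The quantum theta functions that are Laurent polynomials form a basis over every ring. We assume neither finite generation, nor a reddening sequence, nor quantum positivity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a seed of a cluster Poisson variety. Its cluster Poisson algebra $\cO(\Sigma)$ consists of the functions that are Laurent polynomials in every chart. Fock and Goncharov \cite{FG} quantized the charts, and the intersection of the resulting quantum tori is an algebra $\cO_q(\Sigma)$ over $\K=\Z[q^{\pm1/d}]$. The purpose of this paper is to determine all its specializations.

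An intersection of algebras can become larger when a parameter is specialized, so it is not clear that $\cO_q(\Sigma)$ quantizes all of $\cO(\Sigma)$. In his work on dual Poisson-Lie groups, Shen \cite[\S2.3]{S} conjectured that it does. The same question can be asked over any commutative $\K$-algebra $R$. Let $\cU_R(\Sigma)$ be the \emph{upper bound} over $R$, that is, the algebra of elements of the quantum torus over $R$ that stay Laurent after each single mutation.

\begin{theorem}\label{main1}
For every seed $\Sigma$ and every commutative $\K$-algebra $R$, the natural map
\[
\cO_q(\Sigma)\otimes_{\K}R\longrightarrow \cU_R(\Sigma)
\]
is an isomorphism. In particular, the semiclassical limit of $\cO_q(\Sigma)\otimes_\Z\C$ is $\cO(\Sigma)$.
\end{theorem}

The last assertion is Shen's conjecture. Among the examples are the moduli spaces $\mathscr{P}_{{\rm G},\mathbb{S}}$ of local systems of \cite{GS}, whose rings of regular functions are cluster Poisson algebras by \cite[Theorem 1.1]{S}.

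\begin{corollary}
Every regular function on $\mathscr{P}_{{\rm G},\mathbb{S}}$ is the value at $q=1$ of a universally Laurent quantum element with complex coefficients.
\end{corollary}

We obtain Theorem \ref{main1} from a basis. Gross, Hacking, Keel and Kontsevich \cite{GHKK} attached a theta function to each exponent $g$. It has a quantum version $\vartheta_g$ \cite{M,DM}. Both are formal series, and may be infinite. Let $\Theta$ be the set of $g$ for which the classical series is finite.

\begin{theorem}\label{main2}
\begin{enumerate}
\item The series $\vartheta_g$ is finite if and only if $g\in\Theta$. In that case $\vartheta_g\in\cO_q(\Sigma)$, and its coefficients at the vertices of its Newton polytope are units of $\K$.
\item For every commutative $\K$-algebra $R$ and every convex polytope $P$, the $\vartheta_g$ supported in $P$ give an $R$-basis of the module of elements of $\cU_R(\Sigma)$ supported in $P$.
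\end{enumerate}
\end{theorem}

Earlier results of this kind have additional hypotheses. The finite classical theta functions span a subalgebra of the ring of regular functions, and equality is proved in \cite{GHKK} under assumptions such as the existence of a reddening sequence. For such seeds Qin \cite{Qin} developed a general theory of bases. For skew-symmetric seeds, the positivity theorem of Davison and Mandel \cite{DM} shows that a finite theta function has a finite quantization. That argument is not available for skew-symmetrizable seeds, where negative coefficients occur already for quantum greedy elements in rank two \cite{LLRZ}. Specializations of algebras generated by quantum cluster variables are studied in \cite{GLS}. At roots of unity, Liu and Liu \cite{LL} treat sink-recurrent seeds, and Ramani \cite{Ra} gives a criterion for surjectivity at good roots. Our theorems also apply to algebras that are not finitely generated, such as those in \cite{Sp}.

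The proof has three steps. First, we show that the support function of the Newton polytope of any commutative regular function is convex along broken lines. Such convexity was conjectured in \cite[\S8]{GHKK}, and proved for affine varieties by Keel and Yu \cite{KY}. We prove it by carrying a divisibility condition from the initial walls to the other walls, using the deformation of an exceptional curve on a rational surface. Second, convexity bounds the broken lines. Here we use ideas from the work on broken line convexity and theta reciprocity in \cite{CMN,CMMM}. Third, we show that a quantum wall never permits a larger bend than the corresponding classical wall. This comparison replaces quantum positivity. It also applies to the center at a root of unity, which lets us treat all values of $q$ at once.

\section{Preliminaries}

\subsection{Quantum cluster Poisson algebras}\label{sec.seed}

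A seed is given by a lattice $N$ with basis $e_1,\dots,e_n$, a rational skew-symmetric form $\omega$, and positive integers $d_1,\dots,d_m$, where $m\le n$, such that each $\lambda_k=d_k\,\omega(\cdot,e_k)$ is integral on $N$. Fix a common multiple $d$ of the $d_k$ such that $d\omega$ is integral. The quantum torus $\cT_R$ has the $R$-basis $X^a$, $a\in N$, with $X^aX^b=q^{\omega(a,b)}X^{a+b}$.

Let $v\in N$ be nonzero, and let $\lambda=\delta\,\omega(\cdot,v)$ be integral, where $\delta$ is one of the $d_k$. Conjugation by a quantum dilogarithm gives a birational automorphism
\[
E(v,\lambda)=\exp\operatorname{ad}\sum_{j\geq1}\frac{(-1)^jX^{jv}}{j(q^{j/\delta}-q^{-j/\delta})}.
\]
For $\lambda(a)\ge0$ it sends $X^a$ to $X^a\prod_{j=1}^{\lambda(a)}(1+q^{(1-2j)/\delta}X^v)$. In terms of symmetric quantum binomial coefficients,
\begin{equation}\label{binomial}
E(v,\lambda)^{\pm1}(X^a)=\sum_{j=0}^b\binom{b}{j}_{q^{1/\delta}}X^{a+jv}\qquad\text{if }\pm\lambda(a)=b\geq0 .
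\end{equation}
Put $E_k=E(e_k,\lambda_k)$. The torus of the $k$th adjacent seed is $E_k^{-1}(\cT_R)$, so
\[
\cU_R(\Sigma)=\{f\in\cT_R\mid E_k(f)\in\cT_R\text{ for }1\le k\le m\}.
\]
The $k$th condition says that the part of $f$ on each coset $a+\Z e_k$ with $\lambda_k(a)<0$ is divisible by a fixed polynomial in $X^{e_k}$ whose extreme coefficients are units. Thus for each polytope $P$ there is a map $\varphi_P$ of finite free $\K$-modules such that, for all $R$,
\begin{equation}\label{kernel}
\{f\in\cU_R(\Sigma)\mid f\text{ is supported in }P\}=\ker(\varphi_P\otimes R).
\end{equation}

Add frozen vectors $e_1',\dots,e_n'$ with $\omega(e_i',e_j)=\delta_{ij}/d_j$ and $\omega(e_i',e_j')=0$, where $d_j=1$ for $j>m$. The algebras of the enlarged seed are graded by the new lattice modulo $N$, and their degree zero parts are the algebras of $\Sigma$. Theta functions are defined using this enlargement and are homogeneous. It therefore suffices to treat the enlarged seed. \emph{From now on $\omega$ is nondegenerate and each $\lambda_k:N\to\Z$ is onto.} This is a quantum seed with principal coefficients, and the quantum upper bound theorem \cite[Theorem 5.1]{BZ} gives
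\begin{equation}\label{BZ}
\cO_q(\Sigma)=\cU_{\K}(\Sigma).
\end{equation}

\begin{definition}
A \emph{commutative form} of $\Sigma$ is a sublattice $L\subset N$ of finite index, together with positive integers $r_k$ such that $r_ke_k\in L$ and $\lambda_k/r_k$ is integral on $L$. For a field $\F$, let $U(L)\subset\F[L]$ be the ring of elements that stay Laurent under each of the maps
\begin{equation}\label{classical}
x^a\longmapsto x^a(1+x^{r_ke_k})^{\lambda_k(a)/r_k}.
\end{equation}
\end{definition}
The \emph{standard form} is $L=N$, $r_k=1$. The other forms will arise as centers of quantum tori. Until Section \ref{sec.final} we fix a commutative form, and the word ``classical'' refers to it.

\subsection{Ordered products}\label{sec.order}

Let $N^+$ be the set of nonzero nonnegative integer combinations of $e_1,\dots,e_m$. The \emph{order} $|v|$ of $v\in N^+$ is the sum of its coordinates. A \emph{direction} is a primitive vector $w$ of $L$ lying in $N^+$. Let $\lambda_w$ be the positive multiple of $\omega(\cdot,w)$ that maps $L$ onto $\Z$. We call $\lambda_w(a)$ the \emph{$w$-level} of $a$.

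A \emph{quantum element in direction $w$} is an automorphism $\exp\operatorname{ad}H$, where $H$ is a series over $\Q(q^{1/d})$ in the $X^v$ with $v\in N\cap\Q_{>0}w$. A \emph{classical element in direction $w$} is an automorphism
\[
x^a\longmapsto x^aF^{\lambda_w(a)},\qquad F=\prod_{i\geq1}(1+x^{iw})^{c_i},\quad c_i\in\Q .
\]
We identify it with $F$ and call it \emph{positive} if all $c_i\in\Z_{\ge0}$. In that case $\deg F=\sum ic_i$, which is finite exactly when $F$ is a polynomial. We write $F\preceq F'$ if $c_i\le c_i'$ for all $i$, and denote by $F^{\le k}$ the product of the factors with $|iw|\le k$.

Let $\Pi$ be a plane spanned by two directions, with $\omega|_\Pi\neq0$. A product $p_1p_2\cdots$ of elements in distinct directions $w_i\in\Pi$ is \emph{ordered} if $\omega(w_i,w_j)>0$ for $i<j$, and \emph{anti-ordered} if the opposite inequalities hold. Every product of elements with directions in $\Pi$ equals a unique, possibly infinite, ordered product. Its factor in direction $w$ is called the \emph{$w$-factor}.

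Modulo terms of order greater than $k$, the ordered product can be found by \emph{collection}; compare \cite{Na}. One repeatedly replaces two adjacent anti-ordered factors by their ordered product, and drops the factors that are trivial to order $k$. If the two factors begin in orders $i$ and $j$, they are interchanged and the new factors between them begin in order at least $i+j$. Count the inversions in the word according to the sum of the two orders. Each step decreases this list of numbers lexicographically, so the process stops.

\begin{lemma}\label{positive}
The $w$-factor of a product of positive elements is positive. Inserting a further positive element in the product can only increase it with respect to $\preceq$.
\end{lemma}
\begin{proof}
Positivity for two binomials is proved in \cite[Appendix C.3]{GHKK}, and the general case follows by collection. For the second assertion, replace each inserted binomial $1+x^v$ by $1+\epsilon x^v$. Collection gives a product of binomials $1+\epsilon^jx^{v}$. Compare $\epsilon=0$ with $\epsilon=1$.
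\end{proof}

\subsection{Scattering diagrams and theta functions}\label{sec.theta}

Put $V=N\otimes\mathbb{R}$, and take orthogonal complements with respect to $\omega$. A point of a rational subspace is \emph{generic} if it lies in no smaller rational subspace. Set
\[
C^\pm=\{Q\in V\mid \pm\,\omega(Q,e_k)>0\text{ for }1\le k\le m\}.
\]
By \cite{KS} and \cite[Theorem 1.21]{GHKK}, there are consistent scattering diagrams $\fD$ and $\fD^q$ in $V$, unique up to equivalence, whose incoming walls are the hyperplanes $e_k^\perp$, carrying \eqref{classical} and $E_k$ respectively. They attach to each generic $Q\in w^\perp$ a classical element $F_w(Q)$ and a quantum element $p_w(Q)$ in direction $w$. These are applied when a path crosses from $\omega(\cdot,w)>0$ to $\omega(\cdot,w)<0$. They are unchanged when $Q$ is multiplied by a positive number.

We use the usual recursion along the ray $Q+sw$, $s\geq0$, known as the attractor flow. Work modulo terms of order greater than $k$.
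\begin{itemize}
\item For $s\gg0$ the element at $Q+sw$ is the incoming one if $w$ is parallel to one of $e_1,\dots,e_m$, and is trivial otherwise.
\item The element is locally constant away from the other hyperplanes $v^\perp$ with $v\in N^+$, $|v|\le k$. The ray meets these in finitely many points, called \emph{joints}.
\item A joint $J$ is generic in $\Pi^\perp$ for a plane $\Pi\ni w$ with $\omega|_\Pi\ne0$. For small generic $\epsilon>0$, the element at $J-\epsilon w$ is the $w$-factor of the anti-ordered product of the elements at $J+\epsilon w'$, over the directions $w'\in\Pi$. For $w'\neq w$, only the terms of order less than $k$ affect this factor.
\end{itemize}
By \emph{induction along the flow} we mean induction on $k$, and then on the number of joints on the ray. For instance, Lemma \ref{positive} shows in this way that $F_w(Q)$ is positive and that
\begin{equation}\label{monotone}
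F_w(Q+sw)\preceq F_w(Q)\qquad(s>0).
\end{equation}

\begin{lemma}
The automorphisms $p_w(Q)$ have coefficients in $\K$.
\end{lemma}
\begin{proof}
Use induction along the flow. At a joint write the anti-ordered product as $p=p_+p_0p_-$, where $p_0$ is the $w$-factor, $p_+-1$ raises the $w$-level, and $p_--1$ lowers it. Compare the parts of order $k$ that preserve the level. The order $k$ part of $p_0$ differs from that of $p_w(J+\epsilon w)$ by a signed sum of products of parts of lower order. All of these are defined over $\K$.
\end{proof}

A \emph{line} is a piecewise linear path in $V$ that comes from infinity and has an endpoint. Its segments carry \emph{exponents} $a_0,\dots,a_s\in N_\Q$, and it has velocity $-a_i$ on the $i$th segment. Each bend lies on a hyperplane $w^\perp$ and replaces an exponent $a$ with $\lambda_w(a)\neq0$ by $a+jw$ with $j>0$.

A \emph{broken line} has exponents in the lattice and a generic endpoint. At each bend the new monomial must occur in the image of the old one under wall-crossing. Its weight is the product of the corresponding coefficients. Let $\vartheta_{g,Q}$ be the weighted sum of the final monomials of the broken lines for $\fD^q$ with initial exponent $g$ and endpoint $Q$. Define $\theta_{g,Q}$ in the same way for $\fD$. For $g=0$ both are $1$. Moving $Q$ transforms these series by the wall-crossings along the way; see \cite[Theorem 3.5]{GHKK} and \cite{M}.

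Put $\vartheta_g=\vartheta_{g,Q}$ and $\theta_g=\theta_{g,Q}$ for $Q\in C^+$. Then
\begin{equation}\label{pointed}
\vartheta_g\in X^g+\prod_{v\in N^+}\K X^{g+v}.
\end{equation}
By the uniqueness of $\fD$, the value of $\vartheta_g$ at $q^{1/d}=1$ is the series $\theta_g$ of the standard form. Classical broken lines have positive weights, so they never cancel.

\begin{lemma}\label{regular}
Suppose that the quantum broken lines with initial exponent $g$ and endpoint in $C^+$ have only finitely many final exponents. Then $\vartheta_g\in\cU_\K(\Sigma)$. The analogous statement holds for $\theta_g$ and $U(L)$.
\end{lemma}
\begin{proof}
The only wall through a generic point of the $k$th facet of $C^+$ is the incoming one. To any given order, $E_k(\vartheta_g)$ is therefore computed by the broken lines ending just beyond that point. Its part with $\lambda_k\geq0$ is finite by \eqref{binomial}. A line whose final exponent has $\lambda_k<0$ is moving towards the facet, and can be prolonged into $C^+$ without bending. So the remaining part is finite too.
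\end{proof}

\section{Regular functions along walls}

In this section $\F$ is an algebraically closed field of any characteristic, and $T=\F[L]$. For $0\ne f\in T$ put
\[
h_f(Q)=\max_{a\in\Newt(f)}\omega(Q,a),
\]
and let $\ini_Qf$ be the sum of the terms of $f$ at which the maximum is attained.

Let $G$ be a polynomial in $x^w$ with nonzero constant term. Denote by $U(w,G)\subset T$ the ring of elements whose part of $w$-level $-b$ is divisible by $G^b$ for all $b\geq1$. Then $U(L)$ is the intersection of these rings over the incoming walls. We will derive similar conditions on the other walls.

\subsection{The surface of a joint}

Let $w_1,\dots,w_r$ be distinct directions in a plane $\Pi$ with $\omega|_\Pi\neq0$. Let $G_i$ be polynomials in $x^{w_i}$ with nonzero constant terms, and put
\[
S=\bigcap_{i=1}^rU(w_i,G_i).
\]
Let $w\in\Pi$ be any direction, possibly one of the $w_i$. A subscript $\le b$ denotes the elements all of whose terms have $w$-level at most $b$.

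\begin{lemma}\label{surface}
Suppose that $S_{\le-1}$ contains an element $\phi\ne0$. Then there is a polynomial $G$ in $x^w$ with nonzero constant term such that the following hold.
\begin{enumerate}
\item[(a)] The map $T_{\le-1}\to\bigoplus_i T/U(w_i,G_i)$ is onto.
\item[(b)] For $b\geq1$, the parts of level $-b$ of the elements of $S_{\le-b}$ are exactly the multiples of $G^b$ of that level.
\item[(c)] For $b\geq1$ we have $S_{\le-b}=(S_{\le-1})^b$.
\item[(d)] Let $w_{r+1},\dots,w_p\in\Pi$ be further directions, for none of which $\phi$ has a term of negative level. Let $F_i\in\Q[x^{w_i}]$, $1\le i\le p$, have constant term $1$, with $\deg F_i\le\deg G_i$ for $i\le r$. Then the $w$-factor of the anti-ordered product of the $F_i$ is a polynomial of degree at most $\deg G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\Lambda'$ be the projections of $L$ to the summands of $V=\Pi\oplus\Pi^\perp$. The levels factor through $\Lambda$. The ring $\F[\Lambda]\otimes\F[\Lambda']$ is graded by $(\Lambda\oplus\Lambda')/L$, its degree zero part is $T$, and every degree contains a monomial of $\Lambda'$. All our conditions are homogeneous. So it suffices to prove the lemma for $\F[\Lambda]$, with $\phi$ replaced by one of its nonzero coefficients. By homogeneity, the polynomial in (b) will be a polynomial in $x^w$. For the rest of the proof we replace the directions by primitive vectors of $\Lambda$, and measure degrees accordingly.

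Take a smooth projective toric surface with character lattice $\Lambda$ whose fan contains the rays $\lambda_{w_i}$, $1\le i\le p$, and $-\lambda_w$. Call their divisors $D_i$ and $D$. They are distinct, since all directions lie in a strictly convex cone. For $i\le r$ blow up the zeros of $G_i$ on $D_i$, repeating on the strict transform of $D_i$ according to multiplicity. Let $Y$ be the resulting surface. The strict transform $D+\Delta$ of the toric boundary is anticanonical, and $\Delta$ is a connected chain.

Put $Y^\circ=Y\setminus\Delta$. The union of the torus with the exceptional locus over $D_i$ in $Y^\circ$ is the minimal resolution of $\operatorname{Spec}U(w_i,G_i)=\{uv=G_i\}$. Hence
\[
H^0(Y^\circ,\cO(bD))=S_{\le b}\qquad (b\in\Z).
\]

If $\lambda_{w_i}(a)\geq0$ for all $i$, then $\phi^jx^a$ is regular on $Y^\circ$ for $j\gg0$. So the regular functions on $Y^\circ$ generate its function field, and $\Delta$ is big. The positive part of its Zariski decomposition is effective, nef and big, so it is positive on some component of $\Delta$. Adding a small multiple of that component makes it positive on the neighbors too. Continuing in this way we get an effective divisor $H$ with support $\Delta$ that is positive on every component of $\Delta$. Such a divisor is semiample \cite[III.4.2]{Ha}. It follows that there is a proper birational map
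\[
\pi:Y^\circ\longrightarrow Z=\operatorname{Spec}S_{\le0}
\]
onto a normal affine surface.

Grauert--Riemenschneider vanishing holds for surfaces in every characteristic \cite[Theorem 10.4]{Ko}. Since $K_{Y^\circ}=-D$, it gives $H^1(Y^\circ,\cO(-D))=0$. Cover $Y^\circ$ by the above resolutions and by the union of the torus with $D\cap Y^\circ$. All pairwise intersections equal the torus, and the first \v{C}ech cohomology group of $\cO(-D)$ is the cokernel in (a). This proves (a).

A complete curve in $Y^\circ$ is contracted by $\pi$. By adjunction it is a $(-1)$-curve meeting $D$ once, or a $(-2)$-curve disjoint from $D$. Contract $(-1)$-curves until none is left, and let $c$ be the number of contractions. The remaining complete curves miss the image of $D$. So $D\cap Y^\circ$ embeds as a closed curve in the smooth locus of $Z$. Its ideal $I=S_{\le-1}$ is invertible and $I^b=S_{\le-b}$, which is (c). Let $G$ be the polynomial of degree $c$ whose zeros are the centers of the contractions on $D$. A local generator of $I$ pulls back to a function whose leading coefficient along $D$ is $G$ times a unit. Since $Z$ is affine, (b) follows.

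For (d), blow up $\deg F_i$ general points of $D_i$ for each $i>r$. The function $\phi$ stays regular off the strict transform of $\Delta$, so the preceding discussion applies to the new surface $Y^+$. Every connected union of complete curves in $(Y^+)^\circ$ that meets $D$ lies in $\{\phi=0\}$. The new centers are general, so they avoid the closure of $\{\phi=0\}\cap Y^\circ$. Hence these unions are the same as on $Y^\circ$, and $c$ is unchanged.

Now deform $Y^+$, with its boundary, to a complex surface $Y'$ whose centers are very general. This is possible because the successive blow-ups form a smooth family over a torus over $\Z$. Choose $H$ as above on $Y^+$; it has the same intersection numbers on $Y'$. A curve disjoint from the boundary would impose a nontrivial monomial relation on the centers. Hence the complete curves in $(Y')^\circ$ are $(-1)$-curves, and they are pairwise disjoint by negative definiteness. Each specializes to an effective divisor of degree zero against $H$, which is thus supported on the complete curves in $(Y^+)^\circ$. These curves span the orthogonal sum of $\langle-1\rangle^c$ and an even negative definite lattice. That sum has exactly $c$ vectors with square $-1$ and degree $1$ on $D$. So $(Y')^\circ$ has at most $c$ complete curves.

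We apply the tropical vertex theorem \cite[Theorem 5.4]{GPS}; see also \cite[\S3.4]{GHK}. Take incoming functions $\prod_s(1+t_{is}x^{w_i})$, with one variable for each center. The theorem says that the logarithm of the $w$-factor is $\sum_\beta (\beta\cdot D)N_\beta t^\beta x^{(\beta\cdot D)w}$. Here $N_\beta$ is the relative Gromov--Witten invariant of complete rational curves in $(Y')^\circ$ meeting $D$ at one point, and $t^\beta$ records the intersections with the exceptional curves. The $j$-fold covers of a $(-1)$-curve contribute $(-1)^{j-1}/j^2$ by \cite[Proposition 5.2]{GPS}. Therefore the $w$-factor is $\prod_C(1+t^Cx^w)$, over the complete curves $C$. Specialize the $t_{is}$ to complex numbers, some possibly zero, so as to obtain the $F_i$. This proves (d).
\end{proof}

\subsection{Charts}

Call $Q\in V$ \emph{integral} if $\omega(Q,L)\subset\Z$. Introduce a variable $t$ and put
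\[
x_Q^a=t^{\omega(Q,a)}x^a,\qquad A_Q=\F[x_Q^a:a\in L][[t]].
\]
We identify $A_Q/tA_Q$ with $T$. The element $t^{h_f(Q)}f$ lies in $A_Q$ and reduces to $\ini_Qf$. If $Q\in w^\perp$, put $B=\F[x_Q^a:\lambda_w(a)=0][[t]]$, and choose a monomial $z=x_Q^{a}$ of $w$-level $-1$.

\begin{definition}
A \emph{$w$-chart of degree $c$} at an integral point $Q\in w^\perp$ is a pair $(\sigma,\widetilde G)$ with the following properties.
\begin{itemize}
\item $\sigma$ is a continuous $\F[[t]]$-algebra automorphism of $B[[z]]$, with $\sigma(z)\equiv z \bmod z^2$ and $\sigma(y)\equiv y\bmod z$ for $y\in B$.
\item $\widetilde G\in B$ reduces modulo $t$ to a polynomial $G$ in $x^w$ of degree $c$ with nonzero constant term.
\item For all $f\in U(L)$ and $b\geq1$, the coefficient of $z^b$ in $\sigma(f)$ lies in $\widetilde G^{\,b}B[t^{-1}]$.
\end{itemize}
\end{definition}

The substitution $t\mapsto t^j$ turns a chart at $Q$ into a chart at $jQ$. We say that a rational point has a chart if some positive integral multiple of it does. Whenever finitely many rational points are involved, we rescale them together to be integral.

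Let $Q'=Q-sw$ with $s>0$. The ring $B$ is the same at $Q$ and $Q'$, and $z=t^jz'$ with $j>0$. So a chart at $Q$ induces a chart of the same degree at $Q'$. Moreover $\sigma$ extends to an automorphism of $A_{Q'}$ that is the identity modulo $t$. Taking the coefficients of the positive powers of $z'$ in $\sigma(f)$ defines a map
\begin{equation}\label{conditions}
A_{Q'}\longrightarrow M=\widehat{\bigoplus}_{b\geq1}B/\widetilde G^{\,b}B,
\end{equation}
where the sum is completed $t$-adically. The module $M$ has no $t$-torsion, and \eqref{conditions} reduces modulo $t$ to the projection $T\to T/U(w,G)$. Its kernel is a closed subring containing $t^{h_f(Q')}f$ for every nonzero $f\in U(L)$. In particular,
\begin{equation}\label{initial}
\ini_{Q'}f\in U(w,G).
\end{equation}

\begin{lemma}\label{joint}
In the situation of Lemma \ref{surface}, let $J\in\Pi^\perp$ be rational. Suppose that for each $i\le r$ there is a $w_i$-chart at a point $J+s_iw_i$ with $s_i>0$, whose polynomial is $G_i$. Then there is a $w$-chart at $J$ whose polynomial is $G$.
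\end{lemma}

\begin{proof}
Put $A=A_J$. Let $\cA$ be the kernel of the map $A\to\bigoplus_iM_i$ given by \eqref{conditions}. It is a $t$-adically complete ring, $A/\cA$ has no $t$-torsion, and $U(L)\subset\bigcup_b\cA_{\le b}[t^{-1}]$.

By Lemma \ref{surface}(a) and completeness, $A_{\le-1}\to\bigoplus_iM_i$ is onto. Hence
\begin{equation}\label{split}
A=\cA+A_{\le-1}.
\end{equation}
As the $M_i$ have no torsion, $\cA_{\le-1}$ maps onto $S_{\le-1}$. By (c) we then have $\cA_{\le-b}/t\cA_{\le-b}=S_{\le-b}$ for all $b\geq1$.

Using (b) and \eqref{split}, choose
\[
v=\widetilde Gz+\cdots\in\cA_{\le-1},\qquad u=z^{-1}+\cdots\in\cA_{\le1},
\]
where $\widetilde G\equiv G\bmod t$ and the dots stand for higher powers of $z$. By \eqref{split} we have $\cA_{\le0}/\cA_{\le-1}=B$. So the coefficient of $z^b$ identifies $\cA_{\le-b}/\cA_{\le-b-1}$ with an ideal $I_b$ of $B$. The module $I_b/tI_b=S_{\le-b}/S_{\le-b-1}$ is generated by the class of $\widetilde G^{\,b}$. Since $B$ is Noetherian and $t$ lies in its Jacobson radical, Nakayama's lemma gives
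\[
I_b=\widetilde G^{\,b}B .
\]

Let $\widehat\cA=\varprojlim_b\cA_{\le0}/\cA_{\le-b}\subset B[[z]]$. Choose a basis of the lattice of level zero exponents and lift its monomials to $\cA_{\le0}$. The lifts are units in each of the $t$-adically complete rings $\cA_{\le0}/\cA_{\le-b}$. They therefore define a continuous section $\tau:B\to\widehat\cA$ of the projection to $B$. The description of the $I_b$ shows that
\[
\widehat\cA=\tau(B)[[v]].
\]
In particular $uv=\tau(\widetilde G)+v\eta$ for some $\eta\in\widehat\cA$. Put $u'=u-\eta$, so that $u'v=\tau(\widetilde G)$. Subtracting leading terms shows that $\cA_{\le b}\subset\widehat\cA[u']$ for all $b$.

Extend $\tau$ to an automorphism of $B[[z]]$ by $\tau(z)=1/u'$, and let $\sigma=\tau^{-1}$. Then $\sigma(u')=z^{-1}$ and $\sigma(v)=\widetilde Gz$. So $\sigma$ maps $U(L)$ into $B[[\widetilde Gz]][z^{-1},t^{-1}]$. In this ring the coefficient of $z^b$ is divisible by $\widetilde G^{\,b}$, as required.
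\end{proof}

\subsection{Convexity}

\begin{proposition}\label{edge}
Let $0\neq f\in U(L)$ and let $Q\in w^\perp$ be generic. Write the Newton polytope of $\ini_Qf$ as $[a,a+lw]$ with $l\geq0$. If $\lambda_w(a)<0$, then
\[
l\ \geq\ |\lambda_w(a)|\deg F_w(Q).
\]
\end{proposition}

\begin{proof}
Call a point of $w^\perp$ \emph{negative} if all terms of the initial form of $f$ at that point have negative $w$-level. If $Q$ is negative, so is $Q+sw$ for $s>0$. Indeed, if $a$ and $a'$ attain the maximum at $Q$ and at $Q+sw$, then $\omega(sw,a'-a)\geq0$, that is, $\lambda_w(a')\le\lambda_w(a)$.

We prove the following by induction along the flow: \emph{if $Q\in w^\perp$ is generic and negative, then every rational point of $w^\perp$ close enough to $Q$ has a $w$-chart of degree at least $\deg F_w^{\le k}(Q)$.}

If the ray from $Q$ has no joints, take $\sigma=1$, and let $\widetilde G$ be the incoming function or $1$. Otherwise let $J\in\Pi^\perp$ be its first joint, and put $\phi=\ini_Jf$. All terms of $\phi$ have negative $w$-level. Consider $w$ and the other directions in $\Pi$ of order at most $k$. Let $w_1,\dots,w_r$ be those for which $\phi$ has a term of negative level, and let $w_{r+1},\dots,w_p$ be the rest. Note that $w$ is among the former. Put $Q_i=J+\epsilon w_i$ and
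\[
F_i=F_{w_i}^{\le k}(Q_i)\ \text{ if }w_i=w,\qquad F_i=F_{w_i}^{\le k-1}(Q_i)\ \text{ otherwise}.
\]
For small $\epsilon$, the form $\ini_{Q_i}f$ is the part of $\phi$ of lowest $w_i$-level. So $Q_i$ is negative for $i\le r$.

Let $J'\in\Pi^\perp$ be rational and close to $J$. Then $\ini_{J'}f=\phi$, since $J$ is generic. By induction, for $i\le r$ there are charts at points $J'+s_iw_i$ whose polynomials $G_i$ satisfy $\deg G_i\geq\deg F_i$. By \eqref{initial}, $\phi\in S_{\le-1}$. Lemmas \ref{surface} and \ref{joint} give a $w$-chart at $J'$ of degree at least $\deg F$, where $F$ is the $w$-factor of the anti-ordered product of the $F_i$. The element $F$ is positive and agrees with $F_w(Q)$ up to order $k$, so $\deg F\geq\deg F_w^{\le k}(Q)$. Every rational point of $w^\perp$ near $Q$ has the form $J'-sw$ with $s>0$, and inherits this chart. The induction is complete.

Apply the claim at a generic point $Q+\epsilon w$, and then use \eqref{initial} at a rational point near $Q$. It gives $l\geq|\lambda_w(a)|\deg F_w^{\le k}(Q)$ for every $k$.
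\end{proof}

\begin{corollary}\label{convex}
For $0\ne f\in U(L)$, the function $h_f$ is convex along every classical broken line.
\end{corollary}
\begin{proof}
It is convex along straight segments. Consider a bend at $Q\in w^\perp$ that replaces the exponent $u$ by $u+jw$. The point $Q$ is generic in $w^\perp$, and $j\le|\lambda_w(u)|\deg F_w(Q)$. In the notation of Proposition \ref{edge}, the slope of $h_f$ along the line increases by $l\,|\omega(u,w)|+j\,\omega(a,w)$. This is nonnegative, by the proposition if $\lambda_w(a)<0$ and trivially otherwise.
\end{proof}

\begin{example}
Proposition \ref{edge} does not follow from the corresponding inequalities on the incoming walls. In type $A_2$, use $(\lambda_1,\lambda_2)$ as coordinates. The quadrilateral with vertices $(-4,-4)$, $(0,-4)$, $(-1,-1)$, $(-4,0)$ satisfies the inequalities on both incoming lines. On the third ray, where $\lambda_w=\lambda_1+\lambda_2$, it has $\lambda_w(a)=-2$ and $l=0$. This is why the charts keep track of divisibility and not only of polytopes.
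\end{example}

\section{Proofs}

\subsection{A bound for broken lines}

Call a line \emph{admissible} if, for each bend $a\mapsto a+jw$, there is a $k$ such that $j\le|\lambda_w(a)|\deg F_w^{\le k}(Q)$ for all generic $Q\in w^\perp$ near the bending point. Classical broken lines are admissible. Admissibility is preserved when the endpoint is moved slightly with the exponents fixed.

Conversely, an admissible line with generic endpoint becomes a classical broken line when its exponents are multiplied by a sufficiently divisible integer. Indeed, at each bend we can take the same rational fraction of every binomial power in $(F_w^{\le k})^{|\lambda_w(a)|}$, and all coefficients are nonnegative.

Fix a generic point $Q_-\in C^-$. The \emph{leading vertex} of a rational polytope is the vertex at which $\omega(Q_-,\cdot)$ is largest.

\begin{proposition}\label{bound}
Let $P$ be a positive rational multiple of $\Newt(f)$, where $0\neq f\in U(L)$ over an algebraically closed field. Let $g$ be the leading vertex of $P$. Then every admissible line with initial exponent $g$ and endpoint in $C^+$ has its final exponent in $P$.
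\end{proposition}

\begin{proof}
After rescaling and replacing $f$ by a power, we may assume that $P=\Newt(f)$ and that the line is a classical broken line. Put $h=h_f$. Suppose that its final exponent $a$ is not in $P$, and choose a generic $Q$ with $\omega(Q,a)>h(Q)$.

Choose $Q_+\in C^+$ in general position. The path $Q+sQ_+$ from $Q$ to $C^+$ crosses only walls with $\omega(Q,w)<0$. Since $x^a$ occurs in $\theta_g$, some exponent $a'$ of $\theta_{g,Q}$ has $\omega(Q,a')\geq\omega(Q,a)$. Move the endpoint of the corresponding broken line to a nearby rational point, again called $Q$. We get an admissible line with exponents $a_0=g,\dots,a_s$, ending at $Q$, with
\[
\omega(Q,a_s)>h(Q).
\]
Here $s\geq1$, because $g\in P$.

We now exchange the roles of $g$ and $Q$. Let $P_i\in w_i^\perp$ be the bending points, with $a_i=a_{i-1}+j_iw_i$. Let $\tau_1>\dots>\tau_s>0$ be the times that the line takes from these points to $Q$. Put
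\[
u_i=P_i-\tau_ia_i\quad(1\le i\le s),\qquad u_0=P_1-\tau_1g .
\]
Then $u_s=Q$ and $u_{i-1}=P_i-\tau_ia_{i-1}$. The segments $a_i+u_i/\tau$, for $\tau_{i+1}\le\tau\le\tau_i$, where $\tau_{s+1}=0$ and $\tau_0=\infty$, form a line. It has exponents $u_s,\dots,u_0$, bending points $P_i/\tau_i$, and endpoint $g$. It is admissible, since
\[
u_{i-1}-u_i=\tau_ij_iw_i,\qquad \lambda_{w_i}(u_i)=-\tau_i\lambda_{w_i}(a_i).
\]
Along any line, $\omega(\text{position},\text{exponent})$ is constant. Hence
\[
\omega(u_0,g)=\omega(P_1,g)=\omega(Q,a_s)>h(Q).
\]

For a sufficiently divisible $r$, and for generic $Q'$ close to $g$, the monomial $x^{ru_0}$ thus occurs in $\theta_{rQ,Q'}$. The path $Q'-sQ_+$ to $C^-$ crosses only walls with $\omega(Q',w)>0$. If $Q'$ is close enough to $g$, those of order at most $|ru_0-rQ|$ satisfy $\omega(g,w)\geq0$. It follows that $\theta_{rQ,Q_-}$ has an exponent $u$ with
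\[
\omega(u,g)\geq\omega(ru_0,g)>h(rQ).
\]
Take a broken line contributing this exponent. The slope of $h$ along it is $-h(rQ)$ near infinity and $-\omega(u,g)$ at its endpoint $Q_-$. So the slope decreases, which contradicts Corollary \ref{convex}.
\end{proof}

\subsection{Comparison of quantum and classical walls}

We need the following property of the dense region in rank two; see \cite{RW,GL} for closely related statements. We include a proof.

\begin{lemma}\label{dense}
Consider the anti-ordered product of the maps $x^a\mapsto x^a(1+x^{v_i})^{\ell_i(a)}$, $i=1,2$, where $\ell_i$ is a positive multiple of $\omega(\cdot,v_i)$, integral on $L$. Put $\mu=|\ell_1(v_2)|$ and $\nu=|\ell_2(v_1)|$. If $\alpha,\beta$ are positive rational numbers with
\begin{equation}\label{imaginary}
\alpha^2/\mu+\beta^2/\nu\le\alpha\beta,
\end{equation}
then the factor on the ray through $\alpha v_1+\beta v_2$ has infinite degree.
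\end{lemma}

\begin{proof}
We may compute on the lattice $\Z v_1\oplus\Z v_2$, since this only raises the function to a positive rational power. Take the complete bipartite quiver with $\mu$ sources and $\nu$ sinks. The slope of a representation is its total dimension at the sources divided by that at the sinks. By \cite[Theorem 2.1]{Re} and \cite{RW}, a positive power of our function is the generating series of the Euler characteristics of the framed moduli spaces of slope $y=\alpha/\beta$. These parametrize semistable representations with one vector at each source, such that the vectors lie in no proper subrepresentation of the same slope. They are smooth and projective and have no odd cohomology \cite{KW}. So it suffices to show that infinitely many of them are nonempty.

Choose a dimension vector $\mathbf d$ of slope $y$ that is constant on the sources and on the sinks. Suppose its general representation is unstable. The maximal destabilizing subrepresentation and its quotient have dimension vectors $\mathbf d',\mathbf d''$ with the same symmetry and with slopes $y'>y>y''$. The subrepresentation of dimension $\mathbf d'$ is unique, so the Euler form satisfies $\langle\mathbf d',\mathbf d''\rangle=0$. This reads $y''/\mu+1/(\nu y')=1$, and contradicts \eqref{imaginary}.

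So there is a semistable representation of dimension $\mathbf d$. It has a nontrivial self-extension, because $\langle\mathbf d,\mathbf d\rangle\le0$. Hence there are stable representations $M,M'$ of slope $y$, possibly equal, with $\operatorname{Ext}^1(M,M')\neq0$. The Euler form is symmetric on dimension vectors of slope $y$, so $\operatorname{Ext}^1(M',M)\neq0$ too. Since $\operatorname{Ext}^2$ vanishes, successive extensions give arbitrarily long semistable representations with a unique maximal subobject of slope $y$. A vector at a source outside this subobject gives a framing.
\end{proof}

\begin{definition}
A \emph{matched pair} consists of a quantum and a classical element in the same direction, and is of one of two kinds.
\begin{itemize}
\item A \emph{finite pair} consists of $E(v,\lambda)$ and $x^a\mapsto x^a(1+x^{rv})^{\lambda(a)/r}$, where $r$ is a positive integer, $rv\in L$, and $\lambda/r$ is integral on $L$.
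\item An \emph{infinite pair} consists of any quantum element and a positive element of infinite degree.
\end{itemize}
\end{definition}

\begin{lemma}\label{two}
Take the anti-ordered product of two matched pairs. In every direction, either the quantum factor is trivial, or the quantum and classical factors form a matched pair.
\end{lemma}

\begin{proof}
\emph{Two finite pairs.} Write the quantum product as $E(v_2,\ell_2)E(v_1,\ell_1)$, so that $\ell_2(v_1)>0$. The shear $a\mapsto a+\ell_2(a)v_2$ preserves $\omega$, $N$ and $L$. Let $(v_3,\ell_3)$ be the image of $(v_1,\ell_1)$ under it. Applying \eqref{binomial} to the powers of $X^{v_1}$ gives, with the $\ell_i$ omitted,
\[
E(v_2)E(v_1)E(v_2)^{-1}=E(-v_2)^{-1}E(v_3)E(-v_2).
\]
So the ordered form of $E(v_2)E(v_1)$ without its last factor equals the ordered form of $E(v_3)E(-v_2)$ without its first factor. The latter ends with $E(v_3)$.

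Repeat this step, and its mirror image at the other end. We obtain one dilogarithm for each positive real root of a root system of rank two. In finite type these exhaust the product. Otherwise the remaining factors lie in the closed cone between the two limiting rays.

The same computation, with the same shears, applies to the classical product. Hence the factors on real rays form finite pairs. The remaining cone is the cone \eqref{imaginary} of the classical product, where Lemma \ref{dense} gives infinite pairs.

\emph{One finite pair.} Let its quantum element be $E(v,\lambda)$, and let $w$ be the direction of the infinite pair. The factors in these two directions are the given ones. By \eqref{binomial}, conjugation by $E(v,\lambda)^{\pm1}$ shows that all other quantum factors lie on rays through $w+sv$ with $0<s\le|\lambda(w)|$.

The classical element in direction $w$ contains binomials $1+x^{iw}$ with $i$ arbitrarily large. Take the product of one of them with the classical element of the finite pair. For the ray through $w+sv$, condition \eqref{imaginary} becomes
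\[
\frac{1}{i\,|\lambda_w(v)|}\le s\Big(1-\frac{s}{|\lambda(w)|}\Big).
\]
If $s<|\lambda(w)|$, this holds for large $i$. If $s=|\lambda(w)|$, the first case produces a factor $1+x^{i(w+sv)}$ for each of these $i$. By Lemma \ref{positive}, the classical factor has infinite degree in both cases.

\emph{Two infinite pairs.} Replace one of the classical elements by one of its binomials of large order. The classical argument just given yields infinite degree on a cone, and these cones exhaust the rays between the two directions as the order grows. Apply Lemma \ref{positive}.
\end{proof}

\begin{proposition}\label{compare}
Every quantum broken line is admissible, for every commutative form of $\Sigma$.
\end{proposition}

\begin{proof}
We claim that, for every $k$ and every generic $Q\in w^\perp$, there are finitely many matched pairs in direction $w$ whose quantum product agrees with $p_w(Q)$ up to order $k$ and whose classical product is $\preceq F_w(Q)$.

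Use induction along the flow. The incoming walls are finite pairs. At the first joint $J$ of the ray, take the pairs given by induction at the points $J+\epsilon w'$ with $|w'|\le k$. Use order $k$ for $w'=w$ and order $k-1$ otherwise. Form their anti-ordered product. Its quantum $w$-factor agrees with $p_w(Q)$ up to order $k$. Its classical $w$-factor is $\preceq F_w(Q)$; this follows from \eqref{monotone}, Lemma \ref{positive}, and the recursion at $J$ to every order.

Apply collection to the quantum word up to order $k$. Make the same interchanges in the classical word, without truncating its factors, and delete a classical factor whenever its quantum partner is trivial to order $k$. By Lemma \ref{two} we always have a word of matched pairs. By Lemma \ref{positive} the deletions can only decrease the classical $w$-factor. When the process stops, the pairs in direction $w$ prove the claim.

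If $\deg F_w(Q)=\infty$, admissibility at $Q$ imposes no bound. Otherwise all the pairs in the claim are finite. By \eqref{binomial}, the two members of a finite pair permit the same maximal bend, namely $|\lambda(a)|v$. Hence every quantum bend $a\mapsto a+jw$ at $Q$ has $j\le|\lambda_w(a)|\deg F_w(Q)$.
\end{proof}

\subsection{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec.final}

\begin{proposition}\label{key}
Let $\F$ be a field that is a $\K$-algebra, let $0\neq f\in\cU_\F(\Sigma)$, and let $g$ be the leading vertex of $\Newt(f)$. Then $\vartheta_g$ lies in $\cO_q(\Sigma)$ and is supported in $\Newt(f)$.
\end{proposition}

\begin{proof}
Consider the subring of $\F$ generated by the image of $\K$, the nonzero coefficients of $f$, and their inverses. Reduce modulo a maximal ideal. By \eqref{kernel} we obtain an element of the upper bound over a finite field, with the same Newton polytope. So we may assume that $\F$ is algebraically closed and that $q^{1/d}$ is a root of unity.

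The center of $\cT_\F$ is spanned by the $X^a$ with $a$ in the finite index sublattice
\[
L=\{a\in N\mid q^{2\omega(a,b)}=1\text{ for all }b\in N\}.
\]
It is isomorphic to $\F[L]$. Let $r_k$ be the order of $q^{2/d_k}$. Then $r_ke_k\in L$, and $r_k$ divides $\lambda_k(a)$ for $a\in L$. So we have a commutative form. The product formula for $E_k$ gives
\[
E_k(X^a)=X^a(1+c_kX^{r_ke_k})^{\lambda_k(a)/r_k}\qquad(a\in L)
\]
for some $c_k\in\F^\times$. Since the $e_k$ are linearly independent, we can choose the identification with $\F[L]$ so that these maps become \eqref{classical}.

Let $\operatorname{Nm}(f)$ be the determinant of left multiplication by $f$ on $\cT_\F$, a free module of rank $[N:L]$ over its center. The norm extends to the skew field of fractions and commutes with its automorphisms. So $E_k(\operatorname{Nm}f)=\operatorname{Nm}(E_kf)$ is Laurent, and $\operatorname{Nm}(f)\in U(L)$. For a generic weight, the leading term of $\operatorname{Nm}(f)$ is the norm of the leading term of $f$. Hence
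\[
\Newt(\operatorname{Nm}f)=[N:L]\,\Newt(f).
\]
By Propositions \ref{bound} and \ref{compare}, all quantum broken lines with initial exponent $g$ and endpoint in $C^+$ have their final exponents in $\Newt(f)$. Now apply Lemma \ref{regular} and \eqref{BZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $\vartheta_g$ is finite, so is $\theta_g$. Conversely, let $g\in\Theta$. Since classical broken lines do not cancel, Lemma \ref{regular} shows that $\theta_g$ lies in the upper bound over $\C$ with $q^{1/d}=1$. By Proposition \ref{key}, $\vartheta_g\in\cO_q(\Sigma)$. Apply the proposition again, to the reduction of $\vartheta_g$ modulo a maximal ideal of $\K$. It shows that no reduction has a smaller Newton polytope. So the vertex coefficients are units, which proves (1).

Let $\Theta_P$ be the finite set of $g$ for which $\vartheta_g$ is supported in $P$. By \eqref{pointed}, these $\vartheta_g$ remain linearly independent over every field $\F$. Let $0\ne f\in\cU_\F(\Sigma)$ be supported in $P$, with leading vertex $g$. Then $g\in\Theta_P$ by Proposition \ref{key}. Subtracting a multiple of $\vartheta_g$ keeps the support in $P$ and decreases the maximum of $\omega(Q_-,\cdot)$ on it. After finitely many steps we reach zero. This proves (2) for fields.

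In particular the map $\varphi_P$ of \eqref{kernel} has the same rank over all residue fields of $\K$. As $\K$ is reduced and Noetherian, the cokernel of $\varphi_P$ is projective. Therefore $\ker\varphi_P$ is projective, and $\ker(\varphi_P)\otimes R=\ker(\varphi_P\otimes R)$ for every $R$. The $\vartheta_g$, $g\in\Theta_P$, form a basis of $\ker\varphi_P$ modulo every maximal ideal, so they form a basis of $\ker\varphi_P$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $P$ grow in Theorem \ref{main2}(2), and use \eqref{BZ}. The map sends the basis $\{\vartheta_g\otimes1\}_{g\in\Theta}$ to a basis of $\cU_R(\Sigma)$. For $R=\C$ and $q^{1/d}=1$, its image lies in $\cO(\Sigma)\subset\cU_\C(\Sigma)$, and hence equals $\cO(\Sigma)$.
\end{proof}

\begin{remark}
By Theorem \ref{main2}, the dimension of the space of universally Laurent elements supported in a given polytope depends neither on the field nor on $q$. For example, it is the same at a root of unity as at generic $q$, although only the former algebra contains a large commutative center. Our argument gives no information on the signs of the coefficients of $\vartheta_g$, and it does not describe the set $\Theta$ explicitly.
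\end{remark}

\begin{thebibliography}{CMMM}
\small
\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).
\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel, G. Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.
\bibitem[CMN]{CMN} M.-W. Cheung, T. Magee, A. N\'ajera Ch\'avez, \emph{Compactifications of cluster varieties and convexity}, IMRN (2022).
\bibitem[DM]{DM} B. Davison, T. Mandel, \emph{Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).
\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. 175 (2009).
\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Quantum cluster algebras and their specializations}, J. Algebra 558 (2020).
\bibitem[GS]{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.
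\bibitem[GL]{GL} T. Gr\"afnitz, P. Luo, \emph{The dense region in scattering diagrams}, preprint (2023).
\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Mirror symmetry for log Calabi-Yau surfaces I}, Publ. Math. IH\'ES 122 (2015).
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
\bibitem[GPS]{GPS} M. Gross, R. Pandharipande, B. Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).
\bibitem[Ha]{Ha} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.
\bibitem[KY]{KY} S. Keel, T. Y. Yu, \emph{The Frobenius structure theorem for affine log Calabi-Yau varieties containing a torus}, Ann. of Math. 198 (2023).
\bibitem[KW]{KW} A. King, C. Walter, \emph{On Chow rings of fine moduli spaces of modules}, J. Reine Angew. Math. 461 (1995).
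\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.
\bibitem[KS]{KS} M. Kontsevich, Y. Soibelman, \emph{Wall-crossing structures in Donaldson-Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.
\bibitem[LLRZ]{LLRZ} K. Lee, L. Li, D. Rupel, A. Zelevinsky, \emph{Greedy bases in rank 2 quantum cluster algebras}, Proc. Natl. Acad. Sci. USA 111 (2014).
\bibitem[LL]{LL} H. Liu, T. Liu, \emph{Motivic mirror symmetry for sink-recurrent cluster varieties}, arXiv:2611.12863.
\bibitem[M]{M} T. Mandel, \emph{Scattering diagrams, theta functions, and refined tropical curve counts}, J. London Math. Soc. 104 (2021).
\bibitem[Na]{Na} T. Nakanishi, \emph{Cluster algebras and scattering diagrams}, MSJ Memoirs 41, 2023.
\bibitem[Q]{Qin} F. Qin, \emph{Bases for upper cluster algebras and tropical points}, J. Eur. Math. Soc. 26 (2024).
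\bibitem[Ra]{Ra} M. Ramani, \emph{A theory of noncommutative divisors}, arXiv:2611.14936.
\bibitem[Re]{Re} M. Reineke, \emph{Poisson automorphisms and quiver moduli}, J. Inst. Math. Jussieu 9 (2010).
\bibitem[RW]{RW} M. Reineke, T. Weist, \emph{Refined GW/Kronecker correspondence}, Math. Ann. 355 (2013).
\bibitem[S]{S} L. Shen, \emph{Duals of semisimple Poisson-Lie groups and cluster theory of moduli spaces of $\rm G$-local systems}, IMRN (2022).
\bibitem[Sp]{Sp} D. Speyer, \emph{An infinitely generated upper cluster algebra}, arXiv:1305.6867.
\end{thebibliography}

\end{document}
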